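\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wh}{\widehat}

\title{On finite groups with prescribed commutators:\\ a converse to Honda's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1953 Honda proved that the set of commutators of a finite group is closed under coprime powers. We show that there are no further hidden restrictions. Given a subset $T$ of a finite group $H$, there is a finite group $G\ge H$ whose commutators meet $H$ exactly in $T$ if and only if $T$ contains the commutators of $H$ and is closed under conjugation and coprime powers. One can take $G$ to be a $p$-group or a solvable group whenever $H$ is one. The same criterion holds for products of any fixed number of commutators, and of any fixed number $d\ge2$ of squares. For commutators, $G$ can instead be made perfect with an arbitrarily small proportion of noncommutators. There is also a simple locally finite overgroup whose noncommutators are precisely the conjugates of the elements of $H\setminus T$.
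\end{abstract}

\section{Introduction}

Which elements of a finite group can fail to be commutators? In a nonabelian simple group none can~\cite{ore}, while in general many kinds of examples are known; see the survey~\cite{kappe}. Macdonald~\cite{macdonald} found cyclic derived subgroups that are not generated by a commutator, and Isaacs~\cite{isaacs} produced noncommutators in perfect groups by means of wreath products. Recently Skresanov~\cite{skresanov} solved a problem of MacHale by constructing infinitely many finite groups with a unique noncommutator. Hatem and Siniora~\cite{hatem} solved it independently, and showed that the least order of a nonabelian example is $368640$.

In the opposite direction there is a classical law which depends on finiteness. Call a subset of a finite group \emph{rational} if it is a union of conjugacy classes and contains, together with any element $y$, all generators of $\langle y\rangle$. Honda~\cite{honda} proved that the commutators of a finite group form a rational subset. Lenstra~\cite{lenstra} gave a character-free proof, and Martin~\cite{martin} extended the result to many linear groups. It fails for infinite groups: Pride~\cite{pride} showed that in $\langle a,b\mid [a,b]^m\rangle$ the only nontrivial powers of $[a,b]$ which are commutators are $[a,b]^{\pm1}$. This suggests the following problem.
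\medskip

\noindent
\textbf{Question 1.} \emph{Do the commutators of finite groups obey any other laws? That is, which subsets of a finite group $H$ are cut out by the commutators of a finite group containing $H$?}
\medskip

We give a complete answer, for a larger class of words. Write $[a,b]=a^{-1}b^{-1}ab$ and $a^b=b^{-1}ab$. A \emph{surface word} is a word in $d\ge2$ variables of the form
\[
[x_1,x_2]\cdots[x_{d-1},x_d]\qquad\text{or}\qquad x_1^2\cdots x_d^2 .
\]
Words of the first kind are called \emph{orientable}. Let $G_w$ be the set of values of $w$ in a group $G$. By the formulas of Frobenius and Schur, the number of solutions of $w=g$ in a finite group $G$ is
\[
|G|^{d-1}\sum_{\chi\in\operatorname{Irr}(G)}\varepsilon_\chi\frac{\chi(g)}{\chi(1)^{d-1}},
\]
where $\varepsilon_\chi=1$ if $w$ is orientable, and $\varepsilon_\chi$ is the $d$th power of the Frobenius--Schur indicator otherwise. Applying Galois automorphisms, we see that $G_w$ is rational. This gives the necessity in our main result.

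\begin{theorem}
Let $w$ be a surface word and let $T$ be a subset of a finite group $H$. There is a finite group $G\ge H$ with $G_w\cap H=T$ if and only if $T$ is rational and contains $H_w$. In that case $G$ can be chosen so that all its composition factors are sections of $H$. In particular, $G$ can be chosen to be a $p$-group, or solvable, if $H$ is.
\end{theorem}

For example, any chosen collection of classes of odd permutations in $S_n$ can be turned into commutators in a finite overgroup, while all other odd permutations remain noncommutators. More generally, consider any statement which asserts, for all tuples of elements, a Boolean combination of conditions ``this word is trivial'' and ``this word is a commutator''. If it holds in all finite groups, then by the Theorem it still holds when ``commutator'' is replaced by ``element of $T$'', for any rational subset $T$ of a finite group containing the commutators. In this sense Honda's theorem is the only nontrivial law.

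Some restriction on $w$ is needed. The Theorem fails for $x_1^2$, since all powers of a square are squares. It also fails for $[[x_1,x_2],x_3]$, although the values of this word form a rational set~\cite{gs}. Indeed, if a noncentral involution $y$ of the dihedral group $H$ of order $8$ becomes a value, then so does the central involution, which has the form $[y,h]$.

The Theorem says nothing about the elements of $G\setminus H$, but these can be controlled as well. In a locally finite group the whole set of nonvalues can be prescribed.

\begin{corollary}\label{cor:simple}
Let $w$ be a surface word, let $H\ne1$ be a finite group, and let $T\supseteq H_w$ be a rational subset of $H$. There is a countable simple locally finite group $G\ge H$ such that $G_w\cap H=T$, and $G\setminus G_w$ consists precisely of the conjugates of the elements of $H\setminus T$.
\end{corollary}
\begin{proof}
Put $G_0=H$ and $Z_0=H\setminus T$. Suppose that $G_i$ is finite and $Z_i\subseteq G_i$ is a rational subset containing no values of $w$ in $G_i$. The Theorem gives a finite group $K\ge G_i$ with $K_w\cap G_i=G_i\setminus Z_i$. By Lemma~\ref{lem:wreath} below, $K$ lies in a finite group $G_{i+1}$ such that $(G_{i+1})_w\cap K=K_w$ and the normal closure of every nontrivial element of $K$ contains $K$. Let $Z_{i+1}$ be the set of conjugates of elements of $Z_i$ in $G_{i+1}$. It is rational and contains no values of $w$, so the process can be continued.

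The union $G$ of the groups $G_i$ is simple, since a nontrivial normal subgroup contains every $G_i$. An element of $Z_0$ is not a value in any $G_i$, and hence not in $G$. Every element of $G_i\setminus Z_i$ is a value in $G_{i+1}$. The claim follows.
\end{proof}

Infinite simple groups with noncommutators are known, see~\cite{muranov}; the point here is the exact prescription. For instance, taking $H=C_2$ and $T=\{1\}$ we obtain a simple locally finite group whose noncommutators form a single class of involutions. This is the closest possible analogue of MacHale's property for a nonabelian simple group, since a unique noncommutator would be central. Among finite groups we can make the noncommutators rare.

\begin{corollary}\label{cor:rare}
Let $T$ be a rational subset of a finite group $H$ containing all commutators of $H$. For every sufficiently large prime $p$ there is a finite perfect group $G\ge H$ whose commutators meet $H$ exactly in $T$, and whose noncommutators all lie in a normal subgroup with quotient $\mathrm{PSL}_2(p)$.
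\end{corollary}

To prove the Theorem, we freely adjoin to $H$ a solution of $w=y$ for each $y\in T\setminus H_w$, and show that no other element of $H$ becomes a value in a suitable profinite completion. The adjoined pieces are modelled on Pride's groups. The idea of taking the closed subgroup generated by a profinite solution, and mapping an open subgroup above it to a smaller group, goes back to Khelif's work on commutators in free groups~\cite{khelif}; see also Ghosh, Meiri and Sarnak~\cite{gms}. The main work is to show that, when no such map to $H$ is available, the solution must contain an entire adjoined piece. For this we use an Euler characteristic estimate, in the spirit of Kneser's inequality for maps of surfaces, together with Poincar\'e duality modulo $p$. Neither computers nor the classification of finite simple groups are needed.

We do not know when the two corollaries can be combined. By~\cite{skresanov,hatem} this is possible for $H=C_2$ and $T=\{1\}$, a fact which our results do not imply.
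\medskip

\noindent
\textbf{Question 2.} \emph{For which pairs $(H,T)$ can the group in Corollary~\ref{cor:simple} be taken finite, if simplicity is not required?}

\section{How to construct the overgroup}

Fix a surface word $w$ in $d$ variables, a finite group $H\ne1$, and a rational subset $T\supseteq H_w$. Put $Y=T\setminus H_w$. For $y\in Y$ let $m_y\ge2$ be the order of $y$, and set
\[
q_y=\begin{cases}m_y&\text{if $w$ is orientable,}\\ 2&\text{otherwise.}\end{cases}
\]
Elements of odd order are squares, so $q_y$ divides $m_y$ in both cases. Define
\[
\Gamma=\bigl\langle H,\ a_{y,1},\dots,a_{y,d}\ (y\in Y)\ \bigm|\ w(a_{y,1},\dots,a_{y,d})=y\ \ (y\in Y)\bigr\rangle ,
\]
and let $\Delta_y$ be the subgroup of $\Gamma$ generated by $a_{y,1},\dots,a_{y,d}$. Let $\cC$ be the class of finite groups whose composition factors are sections of $H$. It is closed under subgroups, quotients and extensions, and it contains all $p$-groups for $p$ dividing $|H|$.

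\begin{lemma}
The group $H$ embeds in a quotient of $\Gamma$ that belongs to $\cC$.
\end{lemma}
\begin{proof}
Let $n=|H|$ and embed $H$ diagonally in the base of $H\wr C_n\in\cC$. It suffices to show that each $y\in Y$ becomes a value of $w$. If $f=(1,y,\dots,y^{n-1})$ and $t$ is a suitable generator of $C_n$, then $[f,t]=(y,\dots,y)$. If $w$ is not orientable, then $n$ is even. Let $t\in C_n$ be the involution, and let $f$ be equal to $y$ at one point of each orbit of $t$ and to $1$ at the other. Then $(ft)^2=(y,\dots,y)$.
\end{proof}

Thus the set $\cN$ of normal subgroups $N$ of $\Gamma$ with $\Gamma/N\in\cC$ and $N\cap H=1$ is nonempty. It is closed under finite intersections. We will prove the following in the next section.

\begin{proposition}
If $x\in H$ is a value of $w$ in $\Gamma/N$ for every $N\in\cN$, then $x\in T$.
\end{proposition}

The Theorem follows. For each $x\in H\setminus T$ choose $N_x\in\cN$ such that $x$ is not a value in $\Gamma/N_x$, choose $N\in\cN$ contained in all the $N_x$, and put $G=\Gamma/N$. All elements of $T$ are values in $G$ by the definition of $\Gamma$, and no other element of $H$ is.

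Let $\wh\Gamma=\varprojlim_{N\in\cN}\Gamma/N$. For a subgroup $U\le\Gamma$ containing some $N\in\cN$, let $\wh U$ be the closure of its image in $\wh\Gamma$. We will repeatedly use the following fact:
\begin{equation}\label{eq:extend}
\text{every homomorphism $U\to A$ with $A\in\cC$ extends continuously to $\wh U$.}
\end{equation}
Indeed, let $N_0$ be the core in $\Gamma$ of the intersection of $N$ with the kernel. Then $N/N_0$ embeds in a finite direct power of $A$, so $N_0\in\cN$, and $\wh U/\wh N_0=U/N_0$.

We describe the subgroups of $\Gamma$ geometrically. Let $S$ be the compact surface with one boundary circle whose fundamental group is free on $x_1,\dots,x_d$ and whose boundary represents $w$. Its Euler characteristic is $1-d$. Take a finite connected complex $X_H$ with fundamental group $H$. For each $y\in Y$ attach a copy $S_y$ of $S$ by mapping its boundary to a loop representing $y$. The resulting complex $X$ has fundamental group $\Gamma$.

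For a subgroup $U$ of finite index, let $X_U\to X$ be the corresponding covering. It is assembled from connected coverings of $X_H$, called \emph{blocks}, and connected coverings of the $S_y$, called the \emph{surfaces} of $X_U$. Each boundary circle of a surface is attached to a block. The blocks correspond to the double cosets $UgH$ and have fundamental groups $U\cap gHg^{-1}$. The surfaces over $S_y$ correspond to the double cosets $Ug\Delta_y$ and have degrees $|\Delta_y:\Delta_y\cap U^g|$. For $g=1$ we speak of the \emph{base} block and the \emph{base} surface over $S_y$.

\begin{lemma}\label{lem:glue}
Suppose that homomorphisms to a finite group $A$ are given on the fundamental groups of all blocks and surfaces of $X_U$, and that each boundary circle has conjugate images under the two homomorphisms defined on it. Then there is a homomorphism $U\to A$ whose restrictions agree with the given ones up to conjugation.
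\end{lemma}
\begin{proof}
The given homomorphisms define principal $A$-coverings of the blocks and surfaces. Over each boundary circle the two coverings are isomorphic, so they can be glued to a principal $A$-covering of $X_U$. Take its monodromy.
\end{proof}

Let $\Sigma$ be a surface of $X_U$ of degree $n$ with $r$ boundary circles, and let $\overline\Sigma$ be the closed surface obtained by capping these circles with discs. Then $\chi(\overline\Sigma)=n(1-d)+r\le0$, since $r\le n$. Hence
\begin{equation}\label{eq:pres}
\pi_1(\Sigma)=\langle b_1,\dots,b_k,c_1,\dots,c_r\mid v(b_1,\dots,b_k)=c_1\cdots c_r\rangle
\end{equation}
for a surface word $v$, which is orientable exactly when $\Sigma$ is. The $c_j$ represent the boundary circles; if $\Sigma$ is orientable, their directions are induced by an orientation of $\Sigma$. So prescribed images of the $c_j$ extend to a homomorphism whenever their product is a value of $v$.

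\begin{lemma}\label{lem:retract}
Suppose that for all $y\in Y$ every surface of $X_U$ over $S_y$ has degree divisible by $q_y$. Then there is a homomorphism $\rho\colon U\to H$ such that $\rho(h)$ is conjugate to $h$ for every $h\in U\cap H$.
\end{lemma}
\begin{proof}
On each block take the homomorphism induced by the projection to $X_H$. Let $\Sigma$ be a surface of degree $n$ over $S_y$, with boundary circles of degrees $e_1,\dots,e_r$. The homomorphism on the adjacent block sends $c_j$ to a conjugate of $y^{\pm e_j}$, where the sign records whether the direction of $c_j$ agrees with the one lifted from $\partial S_y$. Put $e=\sum_j\pm e_j$. By Lemma~\ref{lem:glue} it suffices to show that $y^e$ is a value of the word $v$ from~\eqref{eq:pres}.

If $w$ is orientable, all signs agree, so $e=\pm n$ and $y^e=1$. If $w$ is not orientable but $\Sigma$ is, then $\Sigma$ covers the orientation double cover of $S_y$. The latter has two boundary circles, which carry opposite signs, so $e=0$. Finally, if $\Sigma$ is not orientable, then $e\equiv n\equiv0\pmod2$ and $y^e$ is a square.
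\end{proof}

\section{How to check that no other values appear}

We now prove the Proposition. We may assume that $x\notin H_w$, so the order $m$ of $x$ is at least $2$. By compactness, $x=w(u_1,\dots,u_d)$ for some $u_i\in\wh\Gamma$. Let $L$ be the closed subgroup generated by the $u_i$.

For $N\in\cN$, $y\in Y$ and $\gamma\in\wh\Gamma$, consider the images of $\Delta_y$ and $L^\gamma$ in $\Gamma/N$, and let $n_N(y,\gamma)$ be the index of their intersection in the image of $\Delta_y$. This number depends on $\gamma$ only modulo $\wh N$, and it divides $n_{N_1}(y,\gamma)$ whenever $N_1\le N$.

Suppose that for every pair $(y,\gamma)$ there is an $N$ such that $q_y$ divides $n_N(y,\gamma)$. As $Y\times\wh\Gamma$ is compact, a single $N$ works for all pairs. Let $U$ be the preimage in $\Gamma$ of the image of $L$ in $\Gamma/N$. Then $x\in U$ and $L\le\wh U$, and the numbers $n_N(y,\gamma)$ are the degrees of the surfaces of $X_U$. Take $\rho$ from Lemma~\ref{lem:retract} and extend it by~\eqref{eq:extend}. Then $x$ is conjugate to $\rho(x)=w(\rho(u_1),\dots,\rho(u_d))\in H_w$, a contradiction.

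Hence there is a pair $(y,\gamma)$ such that $q_y$ divides none of the numbers $n_N=n_N(y,\gamma)$. These numbers are directed by divisibility, so their $p$-parts are bounded for some prime $p$ dividing $q_y$. Note that $p$ divides $m_y$, and that $p=2$ if $w$ is not orientable. We will show that $x$ is conjugate in $H$ to a generator of $\langle y\rangle$.

Replace $u_i$ by $u_i^\gamma$ and $L$ by $L^\gamma$, so that from now on
\[
w(u_1,\dots,u_d)=x^\gamma .
\]
Write $\Delta=\Delta_y$ and $C=\langle y\rangle$. Let $U_N$ be the preimage in $\Gamma$ of the image of $L$ in $\Gamma/N$; thus $n_N=|\Delta:\Delta\cap U_N|$. Call $N\in\cN$ \emph{small} if the $p$-part of $n_N$ is as large as possible and the group $U_N\cap H$ is as small as possible. Small subgroups exist, and a member of $\cN$ contained in a small subgroup is small. The group $H_0=U_N\cap H$ is the same for all small $N$. Put
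\[
\kappa=d-1-\frac1m,\qquad \kappa_y=d-1-\frac1{m_y}.
\]
All homology and cohomology groups below have coefficients in $\F_p$.
\medskip

\noindent
\textbf{Step 1.} \emph{We have $m_y\le m$, and $\Delta\le U_N$ for every small $N$.}
\smallskip

Fix a small $N$. Let $Q$ and $D$ be the images of $L$ and $\Delta$ in $\Gamma/N$, so $n_N=|D:D\cap Q|$. The subgroup $N_1=[N,N]N^p$ belongs to $\cN$. Put
\[
V=N/N_1=H_1(X_N),\qquad W=(U_{N_1}\cap N)/N_1 .
\]
Then $W$ is the image of $L\cap\wh N$ in $V$, so it is $Q$-invariant. We estimate $\dim W$ from both sides.

Let $\cG$ be the bipartite graph whose vertices are the blocks and the surfaces of $X_N$, and whose edges are the boundary circles. There is a natural map $X_N\to\cG$, equivariant under the deck group $\Gamma/N$. Since $N\cap H=1$, the blocks are simply connected. Collapsing each block to a point shows that $N$ is the free product of the groups $\pi_1(\overline\Sigma)$, over all surfaces $\Sigma$ of $X_N$, and a free group mapping isomorphically onto $\pi_1(\cG)$. In particular there is an exact sequence
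\[
0\longrightarrow\bigoplus_\Sigma H_1(\overline\Sigma)\longrightarrow V\longrightarrow H_1(\cG)\longrightarrow0 .
\]
Let $b$ be the dimension of the image of $W$ in $H_1(\cG)$.

The base surface $\Sigma_0$ over $S_y$ has degree $|D|$ and has $|D|/m_y$ boundary circles. Thus $\chi(\overline\Sigma_0)=-|D|\kappa_y$. Since $\Sigma_0$ is orientable or $p=2$, we get $\dim H_1(\overline\Sigma_0)=2+|D|\kappa_y$.

The subspace $H_1(\overline\Sigma_0)$ is the image of $\Delta\cap N$ in $V$, and we claim that it lies in $W$. Indeed, modulo $N_1$ the group $\Delta\cap N$ is a normal $p$-subgroup of $\Delta\cap U_N$. The subgroup $\Delta\cap U_{N_1}$ contains $\Delta\cap N_1$, and its index $n_{N_1}/n_N$ in $\Delta\cap U_N$ is prime to $p$. A subgroup of index prime to $p$ in a finite group contains every normal $p$-subgroup. Hence $\Delta\cap N\le U_{N_1}$, as claimed.

The $Q$-orbit of $\Sigma_0$ consists of $s=|Q:Q\cap D|$ surfaces, and $W$ contains the homology of each of them. As $s|D|=|Q|n_N$, we obtain
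\begin{equation}\label{eq:lower}
\dim W\ge b+2s+|Q|n_N\kappa_y .
\end{equation}

For the upper bound, map $\pi_1(S)$ to $L$ by $x_i\mapsto u_i$. Take the regular covering of $S$ defined by the composite map onto $Q$, and cap its boundary circles to get a closed connected surface $R$. The element $x^\gamma$ has order $m$ both in $L$ and in $Q$. Hence $\chi(R)=-|Q|\kappa$, and we obtain a homomorphism
\[
\varphi\colon\pi_1(R)\to L\cap\wh N
\]
with dense image. The induced map $H_1(R)\to V$ therefore has image $W$. Dually, the image $I$ of $H^1(N)$ in $H^1(R)$ has dimension $\dim W$, and the image $J$ of $H^1(\cG)$ has dimension $b$.

We claim that $I$ and $J$ are orthogonal under the cup product. Let $\alpha,\beta\in H^1(N)$, where $\alpha$ comes from $\cG$. The group $H^2(N)$ is the direct sum of the groups $H^2(\pi_1(\overline\Sigma))$, and $\alpha$ vanishes on every $\pi_1(\overline\Sigma)$. So $\alpha\cup\beta=0$. Equivalently, there is a homomorphism from $N$ to the unitriangular group $\mathrm{UT}_3(\F_p)$ with superdiagonal entries $\alpha$ and $\beta$. Extending it by~\eqref{eq:extend} and composing with $\varphi$, we see that $\varphi^*\alpha\cup\varphi^*\beta=0$.

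Since $R$ is orientable or $p=2$, the cup product on $H^1(R)$ is nondegenerate. Therefore $b+\dim W\le\dim H^1(R)=2+|Q|\kappa$. Together with~\eqref{eq:lower} this yields the key inequality
\begin{equation}\label{eq:key}
2b+2s+|Q|n_N\kappa_y\le2+|Q|\kappa .
\end{equation}
As $s\ge1$, it follows that $n_N\kappa_y\le\kappa<d-1\le2\kappa_y$. Thus $n_N=1$ and $\kappa_y\le\kappa$, which proves Step~1.
\medskip

\noindent
\textbf{Step 2.} \emph{We have $H_0=C$.}
\smallskip

By Step~1, $C\le H_0$. Keep the notation above and identify $H$ with its image in $\Gamma/N$, so that $Q\cap H=H_0$ and $D\le Q$. The blocks of $X_N$, its surfaces over $S_y$ and their boundary circles correspond to the cosets $gH$, $gD$ and $gC$ in $\Gamma/N$, and the edge $gC$ of $\cG$ joins $gH$ to $gD$. Let $\cG_0$ be the subgraph formed by the edges $gC$ with $g\in Q$. It has $|Q|/m_y$ edges and $s+|Q|/|H_0|$ vertices.

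We claim that $H_1(\cG_0)$ lies in the image of $W$. This image is $Q$-invariant and $Q$ is transitive on the edges of $\cG_0$, so it suffices to consider closed paths in $\cG_0$ starting at the vertex $H$. Such a path has consecutive edges
\[
h_1C,\quad h_1\delta_1C,\quad h_1\delta_1h_2C,\quad\dots,\quad h_1\delta_1\cdots h_k\delta_kC
\]
for some $h_i\in H_0$ and $\delta_i\in\Delta$. Since the path is closed, there is $h\in H_0$ such that $\nu=h_1\delta_1\cdots h_k\delta_kh$ lies in $N$. The loop in $X_N$ representing $\nu$ projects to the given path. Moreover, $H_0$ and $\Delta$ lie in $U_{N_1}$, because $N_1$ is small. So the class of $\nu$ in $V$ belongs to $W$, and the claim follows.

Consequently
\[
b\ge\dim H_1(\cG_0)\ge\frac{|Q|}{m_y}-s-\frac{|Q|}{|H_0|}+1 .
\]
Substituting this into~\eqref{eq:key}, with $n_N=1$, we find
\[
\frac2{m_y}-\frac2{|H_0|}\le\kappa-\kappa_y=\frac1{m_y}-\frac1m .
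\]
Hence $|H_0|<2m_y$, and so $H_0=C$.
\medskip

\noindent
\textbf{Step 3.} \emph{The element $x$ is conjugate in $H$ to an element of $C$.}
\smallskip

Let $U=U_N$ for a small $N$, and choose $g\in\Gamma$ with $\gamma\in g\wh N$. Then $x^g\in U\cap H^g$, and $x^g$ is conjugate to $x^\gamma$ in $\wh U$. If $g\in hU$ for some $h\in H$, then $x^h\in U\cap H=C$ and we are done. Suppose not. Then $x^g$ lies in the fundamental group of a block of $X_U$ other than the base block. We will construct a homomorphism which kills $x^g$ but not $x^\gamma$.

Consider the free associative algebra over $\F_p$ on $t_1,\dots,t_d$ modulo all monomials of degree $3$. Let $P$ be the finite $p$-group generated by its units $1+t_i$. Taking linear parts is an epimorphism $P\to\F_p^d$. If $g_1,\dots,g_d\in P$ have linear parts $\xi_1,\dots,\xi_d$, then $w(g_1,\dots,g_d)$ equals
\[
1+\sum_{i=1}^{d/2}(\xi_{2i-1}\xi_{2i}-\xi_{2i}\xi_{2i-1})\qquad\text{or}\qquad1+\sum_{i=1}^d\xi_i^2 ,
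\]
according as $w$ is orientable or not; recall that $p=2$ in the second case. In particular,
\begin{equation}\label{eq:basis}
w(g_1,\dots,g_d)\ne1\quad\text{if $\xi_1,\dots,\xi_d$ is a basis of $\F_p^d$.}
\end{equation}
The element $z=w(1+t_1,\dots,1+t_d)$ is central of order $p$. Let $A$ be the central product of $P$ and $E=\mathrm{UT}_3(\F_p)$ in which $\langle z\rangle$ is identified with the center of $E$. There is a natural epimorphism $A\to\F_p^d\oplus\F_p^2$, and the preimage of the first summand is $P$.

We define homomorphisms to $A$ on the pieces of $X_U$. The base block has group $C$, and we send $y$ to $z$; this is possible since $p$ divides $m_y$. On all other blocks we take the trivial homomorphism. The base surface over $S_y$ has degree $1$, and we send its generators $a_{y,i}$ to $1+t_i$. On every other surface the required boundary values lie in $\langle z\rangle$. Each element of $\langle z\rangle$ is a commutator in $E$, and for $p=2$ it is also a square in $E$. So by~\eqref{eq:pres} these boundary values extend to a homomorphism into $E$.

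Lemma~\ref{lem:glue} and~\eqref{eq:extend} now give $\rho\colon\wh U\to A$ with $\rho(\Delta)=P$ and $\rho(x^g)=1$. By Step~1 the image of $\Delta$ in $\wh\Gamma$ lies in $L$, so $P\le\rho(L)$. The image of $\rho(L)$ in $\F_p^d\oplus\F_p^2$ is spanned by $d$ vectors and contains the first summand, so it equals that summand. Thus the elements $\rho(u_i)$ lie in $P$, and their linear parts form a basis. By~\eqref{eq:basis} we have $\rho(x^\gamma)\ne1$. This is a contradiction, since $x^\gamma$ is conjugate to $x^g$ in $\wh U$.
\medskip

Since $m\ge m_y$, Step~3 shows that $x$ is conjugate in $H$ to a generator of $\langle y\rangle$. As $y\in T$ and $T$ is rational, $x\in T$. This completes the proof of the Proposition and of the Theorem. \qed

\section{How to control the remaining elements}

It remains to prove the lemma used in Corollary~\ref{cor:simple}, and Corollary~\ref{cor:rare}. As in~\cite{isaacs,skresanov}, we use wreath products. Let a finite group $Q$ act on a finite set $\Omega$, and let $G=K\wr_\Omega Q$ have base group $B=K^\Omega$. If the images of $g_1,\dots,g_d\in G$ in $Q$ fix a point $\omega$, then taking the $\omega$-coordinate is a homomorphism $\langle g_1,\dots,g_d\rangle\to K$. Hence in this situation
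\begin{equation}\label{eq:coord}
\text{the $\omega$-coordinate of $w(g_1,\dots,g_d)$ belongs to $K_w$.}
\end{equation}

\begin{lemma}\label{lem:wreath}
Let $w$ be a word in $d$ variables and let $K\ne1$ be a finite group. There is a finite group $G\ge K$ such that $G_w\cap K=K_w$, the derived subgroup $G'$ is perfect, and $G'$ is the normal closure in $G$ of every nontrivial element of $K$.
\end{lemma}
\begin{proof}
Embed $K$ in a nonabelian simple group $A$, and then diagonally in $Q=A^{r+1}$, where $r=|A|^d$. A $d$-generated subgroup of $Q$ embeds in $A^r$, since its generators determine at most $r$ distinct $d$-tuples of coordinates. Hence its index is divisible by $|K|$. Let $\Omega$ be the disjoint union of the coset spaces of all $d$-generated subgroups of $Q$, and put $G=K\wr_\Omega Q$.

Embed $K$ in $G$ by sending $k$ to the product of the constant function $k$ in $B$ and the element $k$ of $Q$. Any $d$ elements of $Q$ have a common fixed point, so $G_w\cap K=K_w$ by~\eqref{eq:coord}. The group $Q$ is perfect and all its orbits have size divisible by $|K|$, so $K\le G'$.

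Let $M$ be a normal subgroup of $G$ with $MB=G$. For $\omega\in\Omega$ choose $g\in M$ moving $\omega$. If $f_1,f_2\in B$ are supported at $\omega$, then $[f_1^{-1},f_2]=[[f_1,g],f_2]\in M$. Thus $B'\le M$, so $G/M$ is abelian and $G'\le M$. This applies to $M=G''$. It also applies to the normal closure of a nontrivial element of $K$, because such an element normally generates $Q$ modulo $B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rare}]
By the Theorem and Lemma~\ref{lem:wreath}, there is a finite perfect group $K\ge H$ whose commutators meet $H$ exactly in $T$. Choose $c$ so that every element of $K$ is a product of $c$ commutators. Let $Q=\mathrm{PSL}_2(p)$, and let $\Omega$ be the disjoint union of the coset spaces of all abelian subgroups of $Q$. The group $G=K\wr_\Omega Q$ is perfect. Identify $K$ with the group of constant functions in $B$. Two commuting elements of $Q$ have a common fixed point, so by~\eqref{eq:coord} the commutators of $G$ meet $H$ exactly in $T$.

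Let $g=fq$, where $f\in B$ and $1\ne q\in Q$. We show that $g$ is a commutator. McCullough and Wanderley~\cite{mw} proved that, for $p\ge13$, every nontrivial element of $\mathrm{PSL}_2(p)$ is the commutator of a generating pair. Write $q=[s,t]$ with $Q=\langle s,t\rangle$. The action of $s$ and $t$ on a $Q$-orbit of size $n$ defines a connected covering $\Sigma$ of the one-holed torus. Its boundary circles correspond to the cycles of $q$ on this orbit. If there are $r$ of them, then $\Sigma$ has genus $1+(n-r)/2$.

Abelian subgroups of $Q$ have order at most $p$, and the class of $q$ has at least $p(p-1)/2$ elements. So $n\ge(p^2-1)/2$, and $q$ fixes at most $2n/(p-1)\le n/2$ points of the orbit. Hence $r\le3n/4$, and the genus of $\Sigma$ exceeds $c$ when $p$ is large. It follows that any values of the boundary loops in $K$ extend to a homomorphism $\pi_1(\Sigma)\to K$.

A choice of $f_1,f_2\in B$ amounts to a labelling of the edges of the Schreier graph of $(s,t)$ on $\Omega$ by elements of $K$. The components of this graph are spines of the surfaces $\Sigma$, and every family of homomorphisms $\pi_1(\Sigma)\to K$ is induced by a labelling. The cycle products of $[f_1s,f_2t]$ are the products of the labels along the boundary circles. We can therefore choose $f_1$ and $f_2$ so that, on each cycle of $q$, the cycle products of $[f_1s,f_2t]$ and of $g$ are conjugate in $K$. These two elements are then conjugate under $B$, so $g$ is a commutator. Thus all noncommutators of $G$ lie in $B$.
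\end{proof}

\begin{thebibliography}{99}

\bibitem{gms} A.~Ghosh, C.~Meiri, P.~Sarnak, \emph{Commutators in $SL_2$ and Markoff surfaces I}, arXiv:2110.11030.

\bibitem{gs} R.~Guralnick, P.~Shumyatsky, \emph{On rational and concise words}, J. Algebra 429 (2015), 213--217.

\bibitem{hatem} O.~Hatem, D.~Siniora, \emph{A group with exactly one noncommutator}, arXiv:2511.00541.

\bibitem{honda} K.~Honda, \emph{On commutators in finite groups}, Comment. Math. Univ. St. Pauli 2 (1953), 9--12.

\bibitem{isaacs} I.~M.~Isaacs, \emph{Commutators and the commutator subgroup}, Amer. Math. Monthly 84 (1977), 720--722.

\bibitem{kappe} L.-C.~Kappe, R.~F.~Morse, \emph{On commutators in groups}, in: Groups St Andrews 2005, Vol.~2, Cambridge Univ. Press, 2007, 531--558.

\bibitem{khelif} A.~Khelif, \emph{Finite approximation and commutators in free groups}, J. Algebra 281 (2004), 407--412.

\bibitem{lenstra} H.~W.~Lenstra, \emph{Powers of commutators}, Oper. Res. Lett. 51 (2023), 17--20.

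\bibitem{ore} M.~W.~Liebeck, E.~A.~O'Brien, A.~Shalev, P.~H.~Tiep, \emph{The Ore conjecture}, J. Eur. Math. Soc. 12 (2010), 939--1008.

\bibitem{macdonald} I.~D.~Macdonald, \emph{On cyclic commutator subgroups}, J. London Math. Soc. 38 (1963), 419--422.

\bibitem{martin} B.~Martin, \emph{Powers of commutators in linear algebraic groups}, arXiv:2209.13037.

\bibitem{mw} D.~McCullough, M.~Wanderley, \emph{Writing elements of $\mathrm{PSL}(2,q)$ as commutators}, Comm. Algebra 39 (2011), 1234--1241.

\bibitem{muranov} A.~Muranov, \emph{Finitely generated infinite simple groups of infinite commutator width}, arXiv:math/0608688.

\bibitem{pride} S.~J.~Pride, \emph{The two-generator subgroups of one-relator groups with torsion}, Trans. Amer. Math. Soc. 234 (1977), 483--496.

\bibitem{skresanov} S.~V.~Skresanov, \emph{On finite groups with exactly one noncommutator}, arXiv:2509.17587.

\end{thebibliography}

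\end{document}
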